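\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\CE}{\mathcal E}
\newcommand{\CX}{\mathcal X}
\newcommand{\ttA}{\mathtt A}
\newcommand{\bn}{\mathbf n}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

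\title[Formality and torsion for Ext algebras]{Formality and torsion for extension algebras of standard modules over KLR algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CE_\theta$ be the Yoneda algebra of the standard modules over a Khovanov-Lauda-Rouquier algebra $R_\theta$ of type $\ttA$. Buursma, Kleshchev and Steinberg computed $\CE_\theta$ when $\theta$ is a root or has type $\ttA_2$. They found it to be formal and torsion free in these cases, and left open whether it is always torsion free. We determine all $\theta$ for which $\CE_\theta$ is formal, and describe the algebra for each of them. We also compute the Ext groups for every $\theta$ of type $\ttA_3$, and show that they are torsion free. In general, however, torsion does occur: there is $2$-torsion in type $\ttA_{10}$, and there is $p$-torsion for every prime $p$ in type $\ttA_{20}$.
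\end{abstract}

\maketitle

\section{Introduction}\label{SIntro}

Let $\kk$ be $\Z$ or a field, and let $R_\theta$ be the Khovanov-Lauda-Rouquier (KLR) algebra of type $\ttA_\infty$ over $\kk$ attached to $\theta=\sum c_i\alpha_i\in Q_+$ \cite{KL,R}. We identify the root $\alpha_i+\dots+\alpha_j$ with the \emph{segment} $[i,j]$, write $[i]:=[i,i]$, and order segments lexicographically. A Kostant partition $\pi=(\beta_1^{m_1},\dots,\beta_t^{m_t})\in\KP(\theta)$ is then a multiset of segments with sum $\theta$. It labels a \emph{standard module} $\Delta(\pi)$ \cite{BKM,Kat}. Put $|\pi|:=m_1+\dots+m_t$.

We study the category $\CE_\theta$ with objects $\KP(\theta)$ and morphisms
$$\CE_\theta(\rho,\sigma)=\bigoplus_m\CE^m_\theta(\rho,\sigma),\qquad \CE^m_\theta(\rho,\sigma):=\Ext^m_{R_\theta}(\Delta(\rho),\Delta(\sigma)).$$
The shift of the KLR grading is denoted by $q$, and $\simeq$ means an isomorphism up to such a shift. We view the algebra $\Lambda_m$ of symmetric polynomials in $x_1,\dots,x_m$ as the polynomial ring on the coefficients of the \emph{generic monic polynomial} $\prod_r(t-x_r)$. The endomorphism algebra of $\Delta(\pi)$ is $\Lambda_\pi:=\Lambda_{m_1}\otimes\dots\otimes\Lambda_{m_t}$. So each segment $\beta$ of $\pi$ carries a generic monic polynomial $P^\pi_\beta$, whose degree is the multiplicity of $\beta$.

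Buursma, Kleshchev and Steinberg \cite[Theorems A and B]{BKS2} described $\CE_\theta$ for $\theta$ a root and for $\theta$ of type $\ttA_2$. In both cases it is formal and torsion free. They showed that it is not formal for $\theta=\alpha_1+2\alpha_2+\alpha_3$, and left open whether it is torsion free for all $\theta$ \cite[\S1.3]{BKS2}. Earlier, Kleshchev and Steinberg \cite[Theorem C]{KS} had proved that $\CE^1_\theta$ is always torsion free. Here we decide formality for every $\theta$, compute the Ext groups in type $\ttA_3$, and answer the torsion question in the negative.

\subsection{Formality}

We call $\CE_\theta$ \emph{formal} if the differential graded category of projective resolutions of the standard modules is quasi-isomorphic to its homology $\CE_\theta$.

\begin{MainTheorem}\label{TA}
For $\theta=\sum c_i\alpha_i\in Q_+$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\CE_\theta$ is formal;
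\item[(ii)] $\CE_\theta^m(\rho,\sigma)=0$ whenever $m\neq|\sigma|-|\rho|$;
\item[(iii)] there is no $i$ with $c_{i-1}\geq1$, $c_i\geq2$ and $c_{i+1}\geq1$.
\end{enumerate}
\end{MainTheorem}

The theorem holds whether or not quasi-isomorphisms are required to preserve the KLR grading.

Under (iii), $\CE_\theta$ is a tensor product over the connected components of the support of $\theta$. Components with at most two vertices are covered by \cite[Theorem B]{BKS2}. Up to translation, every other component has the form
\begin{equation}\label{ETheta}
\theta=a\alpha_1+\alpha_2+\dots+\alpha_{l-1}+b\alpha_l\qquad(l\geq3,\ a,b\geq1).
\end{equation}
The next theorem therefore completes the description of $\CE_\theta$ in all formal cases. For $\theta$ as in \eqref{ETheta} and $\pi=(\beta_1^{m_1},\dots,\beta_t^{m_t})\in\KP(\theta)$, let $D_\pi$ be the set of $i\in[1,l-1]$ such that no segment of $\pi$ contains both $i$ and $i+1$. This identifies $\KP(\theta)$ with the set of subsets of $[1,l-1]$. Put $\kappa(\pi):=\sum_r\binom{m_r}{2}$ and $\chi_i^\pi:=\prod_{\beta\ni i}P_\beta^\pi$.

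\begin{MainTheorem}\label{TB}
Let $\theta$ be as in \eqref{ETheta}. Then $\CE_\theta(\rho,\sigma)=0$ unless $D_\rho\subseteq D_\sigma$. If $D_\rho\subseteq D_\sigma$ and $m=|D_\sigma\setminus D_\rho|$, then
$$\CE_\theta(\rho,\sigma)=\CE^m_\theta(\rho,\sigma)\cong q^{\kappa(\rho)-\kappa(\sigma)-m}\Lambda_\rho,$$
and there is a unique algebra homomorphism $\mathtt p^\sigma_\rho:\Lambda_\sigma\to\Lambda_\rho$ taking $\chi_i^\sigma$ to $\chi_i^\rho$ for all $i$. The isomorphisms can be chosen so that the composite of $g\in\CE_\theta(\sigma,\tau)$ and $f\in\CE_\theta(\rho,\sigma)$ is $\mathtt p^\sigma_\rho(g)f$.
\end{MainTheorem}

\subsection{The $\ttA_3$ case}

Abbreviate the positive roots of type $\ttA_3$ to $1,2,3,12,23,123$. An \emph{atom} is one of the following twelve pairs of Kostant partitions: the six pairs $(\beta;\beta)$, and
$$(12;\,2,1),\quad(23;\,3,2),\quad(123;\,23,1),\quad(123;\,3,12),\quad(123;\,3,2,1),\quad(2,123;\,23,12).$$
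A \emph{decomposition} of $(\rho;\sigma)$ is a family $\bn=(n_{\mathsf a})$ of nonnegative integers, indexed by the atoms, such that $\sum n_{\mathsf a}\mathsf a=(\rho;\sigma)$ as pairs of multisets. Put $|\bn|:=\sum n_{\mathsf a}$ and $\Lambda_\bn:=\bigotimes_{\mathsf a}\Lambda_{n_{\mathsf a}}$. We make $\Lambda_\bn$ an algebra over $\Lambda_\rho\otimes\Lambda_\sigma$ by sending $P^\rho_\beta$ (resp.\ $P^\sigma_\beta$) to the product of the generic polynomials of the atoms having $\beta$ in their first (resp.\ second) component.

\begin{MainTheorem}\label{TC}
Let $\theta=c_1\alpha_1+c_2\alpha_2+c_3\alpha_3$. The $\Lambda_\rho\otimes\Lambda_\sigma$-module $\CE^m_\theta(\rho,\sigma)$ has a filtration whose subquotients are, up to KLR shifts, the modules $\Lambda_\bn$, one for each decomposition $\bn$ of $(\rho;\sigma)$ with $|\bn|=|\sigma|-m$. In particular, $\CE_\theta$ is free over $\kk$.
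\end{MainTheorem}

In type $\ttA_2$ there are four atoms and decompositions are unique, so we recover the modules of \cite[Theorem B]{BKS2}. In type $\ttA_3$ several homological degrees can occur for one pair. For example, if $\rho=(2,123^2)$ and $\sigma=(3,23,2,12,1)$, then $\CE^2_\theta(\rho,\sigma)\simeq\kk[z_1,z_2,z_3]$ and $\CE^3_\theta(\rho,\sigma)\simeq\kk[z_1,z_2]$.

\subsection{Torsion}

Let $\mathbf e=(e_1,\dots,e_k)$ and $\mathbf e'=(e'_1,\dots,e'_{k'})$ be sequences of positive integers, each with an entry greater than $1$. Set $\nu(\mathbf e):=2\sum_ge_g+\max_ge_g-1$. Let $P_1,\dots,P_k,P'_1,\dots,P'_{k'}$ be independent generic monic polynomials of positive degrees, and let $S$ be the polynomial ring on their coefficients, which are $d$ in number. Suppose that
$$F:=\prod_gP_g^{e_g}\qquad\text{and}\qquad F':=\prod_g(P'_g)^{e'_g}$$
have the same degree $n$. Write $H_i(F-F';S)$ for the Koszul homology of $S$ with respect to the $n$ coefficients of $F-F'$.

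\begin{MainTheorem}\label{TD}
There are $\theta$ of type $\ttA_{\nu(\mathbf e)+\nu(\mathbf e')}$ and $\rho,\sigma\in\KP(\theta)$ such that
$$\CE_\theta^{6n-d-i}(\rho,\sigma)\simeq H_i(F-F';S)\qquad(i\in\Z).$$
\end{MainTheorem}

The rank does not depend on the degrees of the polynomials. This is what allows all primes to appear in a single rank.

\begin{MainCorollary}\label{CE}
Let $\kk=\Z$.
\begin{enumerate}
\item[(i)] For each $n\geq2$ there is $\theta$ of type $\ttA_{6n-2}$ such that $\Z/n\Z$ is a direct summand of $\CE_\theta$. Every finite abelian group is a direct summand of some $\CE_\theta$.
\item[(ii)] For each prime $p$ there is $\theta$ of type $\ttA_{20}$ such that $\CE_\theta$ has $p$-torsion.
\end{enumerate}
\end{MainCorollary}

In particular, the graded dimensions of the Ext groups over a field depend on its characteristic. The smallest example given by the construction is, after a translation,
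\begin{align*}
\rho&=([7,9],[5,10],[5,8],[3,6],[2,4],[1,6]),\\
\sigma&=([8,10],[7,8],[6,9],[6,7],[5,6]^2,[4,5],[3,4],[2,5],[1,3]),
\end{align*}
for which $\CE^{10}_\theta(\rho,\sigma)\simeq\Z[x,z]/(2z,z^2)$.

We have not found the least rank in which torsion occurs; by the above it lies between $4$ and $10$. In Theorem~\ref{TC} we do not record the KLR shifts or describe the composition.

\subsection{The structure of the paper}

In Section~\ref{SPrelim} we label the factors of an induction product by monic polynomials. We then use the Mackey filtration and the two adjunctions between induction and restriction to remove one factor at a time. For every $\theta$, this filters the complex computing Ext by Koszul complexes. The method is modelled on Zelevinsky's calculus of segments \cite{Z}; see \cite{KKK} for segment modules over KLR algebras. Koszul complexes already appear in \cite{BKS2}. Related decompositions of extensions between standard objects are due to Eberhardt and Stroppel \cite{ES} for Grassmannians and to Maltoni \cite{M} for Rouquier complexes.

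The remaining work is to control the differentials. Theorems~\ref{TA} and~\ref{TB} are proved in Section~\ref{SFormal}. In Section~\ref{SA3} we prove Theorem~\ref{TC} by finding an order of removal for which all differentials vanish. In Section~\ref{STorsion} we construct pairs $(\rho,\sigma)$ for which a single Koszul complex survives, and deduce Theorem~\ref{TD} and Corollary~\ref{CE}.

\section{Preliminaries}\label{SPrelim}

\subsection{Standard modules}

We use the generators $1_{\mathbf i},y_r,\psi_r$ of $R_\theta$ and the induction product $\circ$ as in \cite[\S2]{BKS2}. Put $\CX_m:=\kk[x_1,\dots,x_m]$. For $i-1\leq e\leq j$, we call $[i,e]$ a \emph{left part} and $[e+1,j]$ a \emph{right part} of $[i,j]$. Parts may be empty, and factors attached to empty segments are omitted from products. We need the following known facts.

\begin{enumerate}
\item[(F1)] For $\beta=[i,j]$ we have $\Delta(\beta)=\kk[x]$, where $1_{i\cdots j}$ acts as $1$, each $y_r$ as $x$, and each $\psi_r$ as $0$. The action of $\CX_m$ on $\Delta(\beta)^{\circ m}$ extends to the nil-Hecke algebra, and $\Delta(\beta^m)$ is the image of a primitive idempotent, shifted so that $\Delta(\beta)^{\circ m}\cong[m]^!\Delta(\beta^m)$. Finally, $\Delta(\pi)=\Delta(\beta_1^{m_1})\circ\dots\circ\Delta(\beta_t^{m_t})$ with $\beta_1>\dots>\beta_t$. See \cite[\S3]{BKM}.

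\item[(F2)] The module $\Delta(\beta^m)$ has a finite resolution by finitely generated projectives \cite[Theorem A]{BKS1}, and $\RHom(\Delta(\beta^m),\Delta(\beta^m))=\Lambda_m$. For fields the latter is in \cite{BKM,KS}; for $\Z$ it follows by universal coefficients.

\item[(F3)] The module $\Res_{\eta,\zeta}(V_1\circ\dots\circ V_k)$ has a natural \emph{Mackey filtration}. Up to shifts, its subquotients are induced from the modules $\boxtimes_r\Res_{\eta_r,\zeta_r}V_r$ with $\sum\eta_r=\eta$ \cite[Proposition 2.18]{KL}.

\item[(F4)] Up to a shift, $U\circ V$ is the module coinduced from $V\boxtimes U$ \cite[Theorem 2.2]{LV}. This holds over any ground ring: the top Mackey quotient gives the map by adjunction, and the map is unitriangular in the bases indexed by shuffles.

\item[(F5)] If $\beta$ is divided into nonempty left and right parts $\beta'$ and $\beta''$, there is an exact sequence, compatible with the polynomial actions,
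$$0\to q\,\Delta(\beta'')\circ\Delta(\beta')\to\Delta(\beta')\circ\Delta(\beta'')\to\Delta(\beta)\to0.$$
For fields this is \cite[Theorem 4.10]{BKM}. The maps are defined over $\Z$, so it is exact there too.
\end{enumerate}

\subsection{Labelled products}

Let $\Gamma$ be a graded commutative $\kk$-algebra, and set $\deg t=2$. A homogeneous monic $P\in\Gamma[t]$ of degree $m$ in $t$ defines a homomorphism $\Lambda_m\to\Gamma$. The \emph{block} with segment $\beta$ and \emph{label} $P$ is the $R_{m\beta}\otimes\Gamma$-module
$$L(\beta,P):=\Delta(\beta^m)\otimes_{\Lambda_m}\Gamma.$$
It is free of finite rank over $\Gamma$, and we think of it as $m$ copies of $\beta$. A \emph{product} is an induction product of blocks, in any order, taken over $\Gamma$. Its \emph{type} is its multiset of segments, and its \emph{weight} is their sum. For products $M,N$ of weight $\theta$, put
$$\pair MN:=\RHom_{R_\theta\otimes\Gamma}(M,N),$$
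and put $\pair MN:=0$ if the weights differ.

Let $K(f_1,\dots,f_m)$ denote the Koszul cochain complex over $\Gamma$, placed in degrees $0,\dots,m$. For monic $P,Q$ of degree $m$, we write $K(P-Q)$ for the Koszul complex on the $m$ coefficients of $P-Q$. Tensor products of complexes are derived. A complex is \emph{filtered by} given complexes if it is a finite iterated extension of them, each occurring once up to a KLR shift.

\begin{Lemma}\label{LBasic}
The complex $\pair MN$ is perfect and commutes with base change. Moreover:
\begin{enumerate}
\item[(i)] $L(\beta,P)\circ L(\beta,Q)\simeq L(\beta,PQ)$.
\item[(ii)] $\pair{L(\beta,P)}{L(\beta,Q)}\simeq K(P-Q)$ if $\deg P=\deg Q$.
\item[(iii)] Let $U=\Delta(\beta_1^{m_1})\circ\dots\circ\Delta(\beta_k^{m_k})$ and $V=\Delta(\gamma_1^{n_1})\circ\dots\circ\Delta(\gamma_l^{n_l})$. Let $M,N$ be the corresponding products with independent generic labels, over the polynomial ring $\Gamma$ on their coefficients. Then $\Ext^s_{R_\theta}(U,V)\simeq H^{s+m_1+\dots+m_k}\pair MN$ as $\Gamma$-modules.
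\end{enumerate}
\end{Lemma}

\begin{proof}
The nil-Hecke algebra is $\End_{\Lambda_m}(\CX_m)$, so Morita theory gives
$$\Delta(\beta^a)\circ\Delta(\beta^b)\simeq\Delta(\beta^{a+b})\otimes_{\Lambda_{a+b}}(\Lambda_a\otimes\Lambda_b).$$
This proves (i). The differences between the coefficients of the generic polynomial of $\Lambda_m$ and those of $P$ form a regular sequence on $\Delta(\beta^m)\otimes\Gamma$, with quotient $L(\beta,P)$. The resulting Koszul resolution and (F2) give the first assertion and (ii).

In (iii), let $\Lambda=\bigotimes_r\Lambda_{m_r}\subseteq\Gamma$, so that $N=\Lambda\otimes V$. Resolve $M$ as above by copies of $U\otimes\Gamma$. We have $\Ext_{R_\theta\otimes\Gamma}(U\otimes\Gamma,N)=\Lambda\otimes\Ext_{R_\theta}(U,V)$. On this module the $\sum m_r$ differences again form a regular sequence, with quotient $\Ext_{R_\theta}(U,V)$.
\end{proof}

By (i), a finite free extension of $\Gamma$ reduces any product to one with linear labels. Doing so shows that the central polynomial
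\begin{equation}\label{ECenter}
\chi_i:=\sum_{\mathbf i}\prod_{r:\,i_r=i}(t-y_r)1_{\mathbf i}
\end{equation}
acts on a product as the product of the labels of the blocks whose segments contain $i$.

We say that $[i,j]$ \emph{precedes} $[k,l]$ if $i<k\leq j+1\leq l$. Two segments are \emph{linked} if one precedes the other. A product is \emph{standard} if none of its segments precedes a later one. Examples are the lexicographically decreasing products and the products with weakly decreasing right ends.

\begin{Lemma}\label{LComm}
If $\beta$ and $\gamma$ are not linked, then $L(\beta,P)\circ L(\gamma,Q)\simeq L(\gamma,Q)\circ L(\beta,P)$. Consequently, two standard products with the same blocks are isomorphic up to a shift.
\end{Lemma}

\begin{proof}
By Lemma~\ref{LBasic}(i) we may assume that $\beta>\gamma$. We may also assume that $P,Q$ are generic, of degrees $m,n$. Either the left end of $\gamma$ is not in $\beta$, or the right end of $\beta$ is not in $\gamma$. So the Mackey filtration of $\Res_{m\beta,n\gamma}(L(\gamma,Q)\circ L(\beta,P))$ has only one nonzero subquotient, a shift of $L(\beta,P)\boxtimes L(\gamma,Q)$. Adjunction gives a map
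$$\phi:L(\beta,P)\circ L(\gamma,Q)\to L(\gamma,Q)\circ L(\beta,P)$$
which is nonzero modulo each maximal graded ideal of $\Gamma$.

Modulo such an ideal, the source of $\phi$ is the proper standard module labelled by $(\beta^m,\gamma^n)$. As $\beta,\gamma$ are not linked, this is the lexicographically least Kostant partition of its weight, so the module is simple by \cite[Theorem 3.1]{McN}. The source and target are free of the same rank, so $\phi$ is an isomorphism by Nakayama's lemma. The last assertion holds because two linear extensions of a partial order are connected by swaps of adjacent incomparable elements.
\end{proof}

\subsection{Cuts}

A \emph{cut} of a block $L([i,j],P)$ is a tuple $(m_e)_{i-1\leq e\leq j}$ of nonnegative integers with sum $m=\deg P$. It divides $m_e$ of the copies of $[i,j]$ into $[i,e]$ and $[e+1,j]$. Over $\Gamma':=\Gamma\otimes_{\Lambda_m}\bigotimes_e\Lambda_{m_e}$ we have a universal factorization $P=\prod P_e$ with $\deg P_e=m_e$. Let $L^{\mathrm l}$ be the product of the blocks $L([i,e],P_e)$, and $L^{\mathrm r}$ the product of the blocks $L([e+1,j],P_e)$. The order of the factors does not matter, by Lemma~\ref{LComm}. A cut is determined by the weight of $L^{\mathrm l}$.

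\begin{Lemma}\label{LCut}
If $\eta$ is the weight of $L^{\mathrm l}$ for some cut, then $\Res_{\eta,\zeta}L(\beta,P)\simeq L^{\mathrm l}\boxtimes_{\Gamma'}L^{\mathrm r}$ as $R_\eta\otimes R_\zeta\otimes\Gamma$-modules. Otherwise this restriction is zero.
\end{Lemma}

\begin{proof}
We may take $\Gamma=\Lambda_m$. Put $Z:=\Res_{\eta,\zeta}\Delta(\beta^m)$, so that $Z\otimes_\Gamma\CX_m\simeq\Res_{\eta,\zeta}\Delta(\beta)^{\circ m}$. The case $m=1$ is clear from (F1), and then (F3) gives the vanishing statement.

For a cut, put $Y:=L^{\mathrm l}\boxtimes_{\Gamma'}L^{\mathrm r}$. By (F3) and Lemma~\ref{LComm}, $Z\otimes_\Gamma\CX_m$ has a filtration with $m!/\prod m_e!$ subquotients. Each of them is $Y\otimes_{\Gamma'}\CX_m$, up to a shift and a permutation of the variables. Hence $Z$ and $Y$ are free $\Gamma$-modules of equal rank.

Consider the composite $Z\to Z\otimes_\Gamma\CX_m\to Y\otimes_{\Gamma'}\CX_m\to Y$. Here the second map is the projection to the top subquotient, and the third comes from a graded $\Gamma'$-linear retraction $\CX_m\to\Gamma'$. The composite is surjective modulo the augmentation ideal of $\Gamma'$. The polynomials \eqref{ECenter} of $R_\eta$ and $R_\zeta$ act on $Y$ as partial products of the $P_e$, from which each $P_e$ is recovered by division. So $\Gamma'$ acts on $Y$ through the center of $R_\eta\otimes R_\zeta$, and the image of $Z$ is a $\Gamma'$-submodule. By Nakayama's lemma the composite is surjective, and hence bijective.
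\end{proof}

A cut of a product $M$ is a cut of each of its blocks. It gives an extension $\Gamma'$ of $\Gamma$ and products $M^{\mathrm l},M^{\mathrm r}$ over $\Gamma'$, whose factors are ordered as the blocks of $M$ they come from.

\begin{Proposition}\label{PRemove}
Let $M,N',N''$ be products. As we run over the cuts of $M$,
\begin{enumerate}
\item[(i)] $\pair{N'\circ N''}{M}$ is filtered by the complexes $\pair{N'}{M^{\mathrm l}}\otimes\pair{N''}{M^{\mathrm r}}$;
\item[(ii)] $\pair{M}{N'\circ N''}$ is filtered by the complexes $\pair{M^{\mathrm r}}{N'}\otimes\pair{M^{\mathrm l}}{N''}$.
\end{enumerate}
Each term is computed over the ring $\Gamma'$ of the cut.
\end{Proposition}

\begin{proof}
For (i), use Frobenius reciprocity, (F3), Lemma~\ref{LCut} and the K\"unneth formula. For (ii), replace Frobenius reciprocity by (F4), and pass from $\Gamma$ to $\Gamma'$ using $\Hom_\Gamma(\Gamma',\Gamma)\simeq\Gamma'$. The latter holds because partially symmetric polynomials form a Frobenius extension of symmetric ones.
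\end{proof}

When $N'$ or $N''$ is a single block, we call an application of the proposition \emph{removing} that block. Lemmas~\ref{LBasic} and~\ref{LComm} and Proposition~\ref{PRemove} are unchanged if we reflect all segments by $i\mapsto c-i$ and reverse all products. So every argument based on them has a \emph{mirror image}.

\begin{Corollary}\label{CBallot}
If $\pair{M'\circ M''}{L(\gamma,Q)}\neq0$ or $\pair{L(\gamma,Q)}{M''\circ M'}\neq0$, then the weight of $M'$ is a sum of left parts of $\gamma$. In particular, its coefficients weakly decrease along $\gamma$.
\end{Corollary}

For $i\leq j$, let $r_{ij}(M)$ be the number of segments in the type of $M$ that contain $[i,j]$.

\begin{Lemma}\label{LRank}
If $M$ is standard and $\pair MN\neq0$, then $r_{ij}(M)\geq r_{ij}(N)$ for all $i\leq j$.
\end{Lemma}

\begin{proof}
We may assume that all labels are linear and that $M$ has weakly decreasing right ends. Write $N=N'\circ L(\gamma,Q)$ and choose a cut with a nonzero term in Proposition~\ref{PRemove}(ii). The product $M^{\mathrm r}$ again has weakly decreasing right ends, so $r_{ij}(M)\geq r_{ij}(M^{\mathrm r})\geq r_{ij}(N')$ by induction.

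It remains to see that the first inequality is strict if $[i,j]\subseteq\gamma$. By Corollary~\ref{CBallot}, the segments of $M^{\mathrm l}$, in their order, tile $\gamma$ from left to right. So every segment of $M$ with a nonempty left part reaches the right end of $\gamma$. The one whose left part contains $i$ is counted by $r_{ij}(M)$, but its right part is not counted by $r_{ij}(M^{\mathrm r})$.
\end{proof}

\subsection{Weavings}

Consider products with linear labels,
$$M=L(\beta_1,t-x_1)\circ\dots\circ L(\beta_k,t-x_k),\qquad N=L(\gamma_1,t-x'_1)\circ\dots\circ L(\gamma_l,t-x'_l).$$
A \emph{weaving} is a $k\times l$ matrix $(\delta_{rs})$ of possibly empty segments with two properties: $\delta_{1s},\dots,\delta_{ks}$ tile $\gamma_s$ from left to right, and $\delta_{rl},\dots,\delta_{r1}$ tile $\beta_r$ from left to right. Its \emph{graph} has the factors of $M$ and $N$ as vertices, with an edge between $\beta_r$ and $\gamma_s$ whenever $\delta_{rs}\neq\emptyset$.

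\begin{Proposition}\label{PWeave}
The complex $\pair MN$ is filtered by the complexes $K(x_r-x'_s\mid\delta_{rs}\neq\emptyset)$, one for each weaving.
\end{Proposition}

\begin{proof}
Repeated use of Proposition~\ref{PRemove}(i) gives one term
$$\bigotimes_r\pair{L(\beta_r,t-x_r)}{L(\delta_{r1},t-x'_1)\circ\dots\circ L(\delta_{rl},t-x'_l)}$$
for each matrix with the first property. By Proposition~\ref{PRemove}(ii) and Lemma~\ref{LBasic}(ii), this term is zero unless the second property holds, and then it is the stated Koszul complex.
\end{proof}

Suppose the labels are generic and the graph is a forest with $e$ edges. Then the Koszul complex has cohomology only in degree $e$, where it is the polynomial ring with one variable for each component.

\section{Formality of the $A_\infty$ structure}\label{SFormal}

In this section $\hat\Delta(\pi)$ denotes the product, without any shift, of the modules $\Delta(\beta)$ over the parts of $\pi$ in decreasing order. It is a direct sum of shifts of $\Delta(\pi)$, the extreme shifts being $q^{\pm\kappa(\pi)}$.

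\subsection{The category $\CE_\theta$ in the formal cases}

Let $\theta$ be as in \eqref{ETheta}. Let $X$ be a product of the $\Delta(\beta)$ over the parts of $\pi\in\KP(\theta)$, in some order. We call $X$ \emph{admissible} if the factors $\Delta([1])$ come last when $1\notin D_\pi$, and the factors $\Delta([l])$ come first when $l-1\notin D_\pi$. For example, $\hat\Delta(\pi)$ is admissible.

\begin{Lemma}\label{LAdm}
Let $X$ be admissible of type $\pi$, and let $D_\pi\subseteq D_\sigma$. Then $\Ext_{R_\theta}(X,\hat\Delta(\sigma))$ is concentrated in degree $|\sigma|-|\pi|$. It is free of rank $s_1!\,s_l!$ over the polynomial ring $\CX_{|\pi|}$ acting on $X$, where $s_i$ is the multiplicity of $[i]$ in $\sigma$.
\end{Lemma}

\begin{proof}
We claim that no weaving divides a segment $\gamma$ of $\sigma$. If $i,i+1\in\gamma$, then $i\notin D_\pi$, so some factor $\beta$ of $X$ contains both $i$ and $i+1$. If $1<i<l-1$, no other factor contains either of them. If $i=1$, then $\beta$ is the only factor containing $2$, and the other factors containing $1$ come after it. In a weaving, the letter $1$ of $\gamma$ cannot lie in a later row than its letter $2$, so both lie in the row of $\beta$. The case $i=l-1$ is the mirror image.

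So every graph is a union of $|\pi|$ stars centered at the factors of $X$, with $|\sigma|$ edges in total. The position of each segment of $\sigma$ other than $[1]$ and $[l]$ is forced, and the remaining segments can be placed in $s_1!\,s_l!$ ways. Now apply Proposition~\ref{PWeave} and Lemma~\ref{LBasic}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
The vanishing follows from Lemma~\ref{LRank} with $j=i+1$. Let $D_\rho\subseteq D_\sigma$, and note that $m=|\sigma|-|\rho|$. Apply Lemma~\ref{LAdm} to $X=\hat\Delta(\rho)$ and count direct summands. This shows that $\CE_\theta(\rho,\sigma)=\CE_\theta^m(\rho,\sigma)$ is a graded projective right $\Lambda_\rho$-module of rank one. So it is free on a homogeneous generator $\varepsilon_{\rho\sigma}$.

The rule $g\varepsilon_{\rho\sigma}=\varepsilon_{\rho\sigma}\mathtt p^\sigma_\rho(g)$ defines a homomorphism $\mathtt p^\sigma_\rho$. It takes $\chi_i^\sigma$ to $\chi^\rho_i$ because \eqref{ECenter} is central. This property determines it, since the coefficients of the $\chi_i^\sigma$ generate $\Lambda_\sigma$.

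Suppose that $m=1$ and $D_\sigma\subseteq D_\tau$. By (F5) there is an exact sequence
$$0\to q\hat\Delta(\sigma)\to X\to\hat\Delta(\rho)\to0$$
with $X$ admissible of type $\sigma$. By Lemma~\ref{LAdm}, the connecting map
\begin{equation}\label{EConn}
\Ext^{|\tau|-|\sigma|}(\hat\Delta(\sigma),\hat\Delta(\tau))\to\Ext^{|\tau|-|\rho|}(\hat\Delta(\rho),\hat\Delta(\tau))
\end{equation}
is surjective. Hence $\varepsilon_{\sigma\tau}\varepsilon_{\rho\sigma}$ generates $\CE_\theta(\rho,\tau)$. By induction and associativity, the same is true for every $m$.

Let $\pi$ be the partition with $D_\pi=\emptyset$. Take $\varepsilon_{\pi\pi}=1$, and rescale the other generators so that $\varepsilon_{\sigma\tau}\varepsilon_{\pi\sigma}=\varepsilon_{\pi\tau}$. Associativity then gives $\varepsilon_{\sigma\tau}\varepsilon_{\rho\sigma}=\varepsilon_{\rho\tau}$, and the formula for the composition follows.

Degrees add under composition, so it suffices to find $\deg\varepsilon_{\rho\sigma}$ for $m=1$. Take $\tau=\sigma$ in \eqref{EConn}. This is a surjection of $\CX_{|\sigma|}$-bimodules of KLR degree $-1$. Its source is a tensor product of nil-Hecke algebras, so it is generated as a bimodule in its lowest degree $-2\kappa(\sigma)$. The lowest degree of its target is $\deg\varepsilon_{\rho\sigma}-\kappa(\rho)-\kappa(\sigma)$. Therefore $\deg\varepsilon_{\rho\sigma}=\kappa(\rho)-\kappa(\sigma)-1$.
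\end{proof}

\subsection{Proof of Theorem~\ref{TA}}

(iii)$\Rightarrow$(ii). Induction from the tensor product of the KLR algebras of the connected components of $\theta$ is an equivalence, and it preserves standard modules. So (ii) follows from Theorem~\ref{TB}, \cite[Theorem B]{BKS2} and the K\"unneth formula.

(ii)$\Rightarrow$(i). After shifting the resolution of each $\Delta(\pi)$ by $|\pi|$, we have a differential graded category with homology only in degree zero. Such a category is quasi-isomorphic to its homology through its truncation $\tau_{\leq0}$.

(i)$\Rightarrow$(iii). Suppose that $\CE_\theta$ is formal and that (iii) fails. After a translation, $\theta=\alpha_1+2\alpha_2+\alpha_3+\eta$, where $\eta$ is a sum of $k$ simple roots. Let $U$ (resp.\ $U'$) be the product, in decreasing order, of the $\Delta([i])$ over those of these $k$ roots with $i\geq3$ (resp.\ $i\leq2$). Put $T(V):=U\circ V\circ U'$, and
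\begin{align*}
A&:=T(\Delta([2])\circ\Delta([1,3])),& C&:=T(\Delta([3])\circ\Delta([2])\circ\Delta([1,2])),\\
B&:=T(\Delta([2,3])\circ\Delta([1,2])),& X&:=T(\Delta([2])\circ\Delta([3])\circ\Delta([1,2])).
\end{align*}
We forget the KLR grading. The products $A,B,C$ are standard, so they are direct sums of standard modules. By (F5) there is an exact sequence $0\to C\to X\to B\to0$. Let $\xi\in\Ext^1(B,C)$ be its class.

By formality, the triangulated category generated by the standard modules is equivalent to the homotopy category of twisted complexes over $\CE_\theta$ with no higher products; see \cite[\S7]{Ke}. In that category, $\Ext(A,X)$ is the homology of $\Ext(A,B)\oplus\Ext(A,C)$ with differential $\xi_*$. Hence
\begin{equation}\label{ESplit}
\Ext(A,X)\cong\ker\xi_*\oplus\operatorname{coker}\xi_*\quad\text{as right $\End(A)$-modules.}
\end{equation}

Let $O=\kk[x,x',z_1,\dots,z_k]$ act on $A$, where $x,x'$ belong to the two displayed factors and the $z_j$ to the factors of $U$ and $U'$. Localize at the prime ideal $\mathfrak p=(x-x')$, and apply Proposition~\ref{PWeave} to $\Ext(A,N)$ for $N=B,C,X$.

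If a graph connects the factor of $z_j$ with another factor of $A$, its Koszul complex becomes acyclic, because the difference of the two variables is inverted. In each remaining weaving, every one of the $k$ additional factors of $A$ is matched with a whole factor of $N$ of length one. What is left is a weaving of $[2],[1,3]$ with the other factors of $N$.

For $N=B$ these factors are $[2,3],[1,2]$. There is exactly one weaving, and its graph is a path with three edges. For $N=C$ or $X$ they are $[2],[3],[1,2]$, in an order in which $[3]$ comes before $[1,2]$. Again there is exactly one weaving. It matches $[2]$ with $[2]$, and its graph is a forest with three edges and two components.

Thus all three localized Ext modules are concentrated in degree $1$. The module $\Ext(A,X)_{\mathfrak p}$ is free over $O_{\mathfrak p}$. The module $\Ext(A,B)_{\mathfrak p}$ is nonzero and is filtered by copies of $O_{\mathfrak p}/\mathfrak pO_{\mathfrak p}$. Since $\xi_*$ raises the degree, it vanishes after localization. So \eqref{ESplit} embeds a nonzero torsion module into a free one, a contradiction.\qed

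\section{The $\ttA_3$ case}\label{SA3}

Let $M,N$ be the standard products of types $\rho,\sigma$ with generic labels over $\Gamma_0:=\Lambda_\rho\otimes\Lambda_\sigma$.

\subsection{A filtration indexed by decompositions}

\begin{Proposition}\label{PA3}
The complex $\pair MN$ is filtered by the modules $\Lambda_\bn$ placed in degree $|\rho|+|\sigma|-|\bn|$, one for each decomposition $\bn$ of $(\rho;\sigma)$.
\end{Proposition}

\begin{proof}
We remove blocks in a particular order, and keep the names $M,N$ for the products that remain. A product is recorded by the list of the segments of its blocks, some of which may have label $1$. Initially both lists are $3,23,2,123,12,1$.

At each stage, the base ring is the polynomial ring on the coefficients of some independent generic polynomials, and different blocks of $M$ and $N$ are labelled by different ones. A cut replaces some of these polynomials by generic factors, without changing the number of variables. Each Koszul complex that arises below sets one generic polynomial equal to a product of others. So it eliminates variables, and raises the cohomological degree by their number. When the removed block has a segment of length one, this is immediate from Lemma~\ref{LBasic}(i),(ii).

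\smallskip
\emph{Step 1.} Remove the last block $1$ and the first block $3$ of $M$. Only the block $1$ of $N$ has a right part $1$, and only the block $3$ has a left part $3$. This produces the polynomials of the atoms $(1;1)$ and $(3;3)$.

\emph{Step 2.} Reorder $N$ as $3,23,123,2,1,12$, and remove the last block $L(12,P)$ of $M$. A cut of the required weight has
$$N^{\mathrm r}=L(2,G)\circ L(1,G')\circ L(12,H)\circ L(2,H'),$$
where $H$ and $H'$ come from the block $12$. By Corollary~\ref{CBallot} we may assume that $H'=1$. Removing the three other blocks shows that $\pair{L(12,P)}{N^{\mathrm r}}$ imposes $G'=G$ and $P=GH$. Here $H$ belongs to the atom $(12;12)$, and $G$ to $(12;2,1)$. The new $N$ is still standard.

\emph{Step 3.} Remove the first block $23$ of $M$ by the mirror image of Step 2. This produces $(23;23)$ and $(23;3,2)$. Reorder what remains as
$$M=123,\,2\qquad\text{and}\qquad N=3,\,23,\,123,\,12,\,2,\,1.$$

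\emph{Step 4.} Remove the last block $1$ of $N$. It can only be cut from the block $123$ of $M$. This leaves $M=23',123,2$. Primes serve to distinguish blocks of different origin.

\emph{Step 5.} Remove the last block $2$ of $M$. It is cut partly from the block $2$ of $N$, which produces $(2;2)$, and partly from the block $12$. This leaves $N=3,23,123,12,1',2$.

\emph{Step 6.} Remove the last block $2$ of $N$, which can only be cut from $23'$. Then remove $1'$, which can only be cut from $123$. This leaves $M=3',23',23'',123$.

\emph{Step 7.} Remove the last block $12$ of $N$. By Corollary~\ref{CBallot}, nothing is cut from $23'$ or $23''$. By weight, all nonempty left parts cut from $123$ are then equal to $12$. This leaves $M=3',23',23'',3'',123$ and $N=3,23,123$.

\emph{Step 8.} All segments now end in $3$, so $M$ and $N$ have the same type. Reorder and merge the blocks of $M$ to obtain $3,23,123$, and remove them starting from the first. Each time there is just one cut of the required weight. So each label of $N$ is set equal to the corresponding merged label of $M$.

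\smallskip
Tracing Steps 4--8 backwards, we see that the labels of the blocks $3',23',23'',3'',123$ left after Step 7 belong, in this order, to the atoms
$$(123;\,3,2,1),\quad(123;\,23,1),\quad(2,123;\,23,12),\quad(123;\,3,12),\quad(123;123).$$
So we end with one generic polynomial for each of the twelve atoms. Their degrees form a decomposition $\bn$, and the final base ring is the $\Gamma_0$-algebra $\Lambda_\bn$. Conversely, a decomposition prescribes a valid cut at every step, so it occurs exactly once. The number of eliminated variables is $|\rho|+|\sigma|-|\bn|$.
\end{proof}

\subsection{The $\kk$-module $\CE_\theta(\rho,\sigma)$}

\begin{Lemma}\label{LNoMaps}
If $\bn\neq\bn'$ are decompositions of $(\rho;\sigma)$, then $\Hom_{\Gamma_0}(\Lambda_\bn,\Lambda_{\bn'})=0$.
\end{Lemma}

\begin{proof}
Suppose there is a nonzero homomorphism. Since $\Lambda_{\bn'}$ is a domain, the kernel $I$ of $\Gamma_0\to\Lambda_\bn$ maps to zero in $\Lambda_{\bn'}$. Let $\Omega$ be an algebraic closure of the fraction field of $\Lambda_{\bn'}$. The ring $\Lambda_\bn$ is finite over $\Gamma_0/I$, so the map $\Gamma_0/I\to\Omega$ extends to $\Lambda_\bn$. Thus the polynomials $P^\rho_\beta,P^\sigma_\beta$ factor over $\Omega$ according to both $\bn$ and $\bn'$.

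The roots of the generic polynomials of $\bn'$ are pairwise distinct. Take one of them, belonging to the atom $\mathsf a$. Its multiplicities in the $P^\rho_\beta$ and $P^\sigma_\beta$ are given by $\mathsf a$, and the factorization according to $\bn$ expresses $\mathsf a$ as a sum of atoms. No atom is a sum of two or more atoms. So this root is a simple root of the polynomial of $\mathsf a$ for $\bn$ as well, and is a root of no other. Counting roots gives $\bn=\bn'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
Proceed by induction along the filtration of Proposition~\ref{PA3}. Each connecting homomorphism goes from some $\Lambda_\bn$ to a module filtered by modules $\Lambda_{\bn'}$ with $\bn'\neq\bn$. It is zero by Lemma~\ref{LNoMaps}. Hence $H^s\pair MN$ is filtered by the $\Lambda_\bn$ with $s=|\rho|+|\sigma|-|\bn|$. Now apply Lemma~\ref{LBasic}(iii).
\end{proof}

\section{Torsion}\label{STorsion}

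\subsection{Forced cuts}

We first give a criterion for Proposition~\ref{PRemove}(ii) to have only one nonzero term.

\begin{Lemma}\label{LForced}
Let $M$ be standard, and let $N=N'\circ L(\gamma,Q)$ with $\gamma=[a_0,b]$ and $\deg Q=m$. Let $\beta_r=[a_r,b_r]$, for $0\leq r\leq k$, be segments with
$$a_0<\dots<a_k\leq b\leq b_k<\dots<b_0,$$
and put $a_{k+1}:=b+1$. Assume that each $\beta_r$ occurs in exactly one block of $M$, with a label $Q_r$ of degree $m$, and that:
\begin{enumerate}
\item[(a)] $\beta_0$ is the only segment of $M$ with left end $a_0$;
\item[(b)] if a segment $[i,j]$ of $M$ satisfies $a_r<i\leq a_{r+1}$ and $i\leq b\leq j<b_r$, then $r<k$ and $[i,j]=\beta_{r+1}$;
\item[(c)] $r_{a_s,b_s+1}(M)=r_{a_s,b_s+1}(N)$ for $1\leq s\leq k$.
\end{enumerate}
Let $M'$ be a standard product whose blocks are those of $M$, with each $L(\beta_r,Q_r)$ replaced by $L([a_{r+1},b_r],Q_r)$. Then
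$$\pair MN\simeq\pair{M'}{N'}\otimes\bigotimes_{r=0}^kK(Q_r-Q).$$
\end{Lemma}

\begin{proof}
Order $M$ by decreasing right ends, breaking ties by decreasing left ends. Consider a cut with a nonzero term in Proposition~\ref{PRemove}(ii). Say that a copy of a segment \emph{supplies} $i$ if its left part contains $i$. Each $i\in\gamma$ has exactly $m$ suppliers, and no other integer has any.

By Corollary~\ref{CBallot}, the number of suppliers of $i$ in any initial set of blocks weakly decreases as $i$ runs through $\gamma$. The blocks with right end at least $b$ form an initial set containing all suppliers of $b$. Hence every supplier has right end at least $b$.

We show by induction on $i$ that, for $a_r\leq i<a_{r+1}$, the suppliers of $i$ are the $m$ copies of $\beta_r$. For $i=a_0$ this follows from (a). Suppose that $i\leq b$ and that $i-1$ is supplied by the copies of $\beta_r$. A supplier of $i$ which is not a copy of $\beta_r$ has the form $[i,j]$, and comes after $\beta_r$ by the monotonicity above. As $i>a_r$, our ordering forces $j<b_r$. So (b) gives $r<k$ and $[i,j]=\beta_{r+1}$. This settles the case $i<a_{r+1}$.

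Now let $i=a_{r+1}$ and $j=b_{r+1}+1$. Since $j>b$, we have $r_{ij}(N')=r_{ij}(N)$. If a copy of $\beta_r$ supplied $i$, then (c) would give
$$r_{ij}(M^{\mathrm r})<r_{ij}(M)=r_{ij}(N').$$
This contradicts Lemma~\ref{LRank}, because $M^{\mathrm r}$ has weakly decreasing right ends. The induction is complete.

So only one cut can contribute. It has $\Gamma'=\Gamma$ and $M^{\mathrm r}\simeq M'$, and $M^{\mathrm l}$ is the product of the $L([a_r,a_{r+1}-1],Q_r)$ in order of increasing $r$. Removing these blocks in turn gives $\pair{M^{\mathrm l}}{L(\gamma,Q)}\simeq\bigotimes_rK(Q_r-Q)$.
\end{proof}

We call $\beta_0,\dots,\beta_k$ the \emph{chain} used to remove $\gamma$.

\subsection{Proof of Theorem~\ref{TD}}

We may assume that $e_k=\max_ge_g$. Choose consecutive intervals of integers $I_1<\dots<I_k$ with $|I_g|=2e_g$, the last of them ending at $1-e_k$. The first then starts at $1-\nu(\mathbf e)$.

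Fix $g$, and write $e=e_g$ and $I_g=[a,a+2e-1]$. The $g$th \emph{band} consists of the following segments, each with multiplicity $\deg P_g$:
\begin{align*}
\text{in }\rho:\quad&A_r=[a+2r-2,\,1],&&B_r=[a+2r-1,\,-r]&&(1\leq r\leq e);\\
\text{in }\sigma:\quad&C=[a,\,-e],&&E_r=[a+2r-1,\,0]&&(1\leq r\leq e),\\
&&&D_r=[a+2r-2,\,1-r]&&(2\leq r\leq e).
\end{align*}
For $g=k$ the segment $B_e$ is empty and is omitted; all the others are nonempty. Each element of $I_g$ is the left end of at most one of the listed segments of $\rho$, and of exactly one of $\sigma$. We call these $k$ bands the \emph{left bands}.

The \emph{right bands} are obtained by making the same construction for $\mathbf e'$ and the $P'_g$, and reflecting it by $i\mapsto1-i$. Let $\rho$ and $\sigma$ consist of the segments of all the bands, together with $n$ copies of $[0,1]$ in $\sigma$. In the left bands, the sum of the segments of $\rho$ exceeds that of $\sigma$ by $n\alpha_1$. In the right bands it does so by $n\alpha_0$. So $\rho$ and $\sigma$ have the same weight, with support $[1-\nu(\mathbf e),\nu(\mathbf e')]$. Also $|\sigma|=5n$.

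Let $M,N$ be the lexicographically ordered products of types $\rho,\sigma$ with generic labels. We remove the blocks of $N$ in the left bands, in order of increasing left end. We claim that Lemma~\ref{LForced} applies each time, and that a completed band leaves only blocks with segment $[1]$ in $M$. Suppose that the bands before the $g$th have been removed. Then every remaining segment outside the $g$th band has its left end to the right of $I_g$. The blocks are now removed in the order $C,E_1,D_2,E_2,\dots,D_e,E_e$.

\smallskip
\emph{Removing $C$.} Use the chain $A_1,B_1,\dots,B_e$, omitting $B_e$ if it is empty. Condition (a) is clear. For (b), the other segments of $M$ with left end in $I_g$ are the $A_r$, and their right end is too large. Segments with left end beyond $I_g$ are excluded too: if $B_e\neq\emptyset$, then $C$ and $B_e$ have the same right end, and otherwise $C\subseteq I_g$. For (c), the segments containing $[a+2r-1,1-r]$ are
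$$A_1,\dots,A_r,B_1,\dots,B_{r-1}\ \text{ in }M,\qquad D_2,\dots,D_r,E_1,\dots,E_r\ \text{ in }N,$$
and both lists have $2r-1$ members. The effect is to replace $A_1$ by $A'_1$ and $B_r$ by $B'_r$ for $r<e$, and to delete $B_e$, where
$$A'_r:=[a+2r-1,\,1],\qquad B'_r:=[a+2r+1,\,-r].$$

\emph{Removing $E_r$.} Use the chain consisting of $A'_r$ alone. It is the only remaining segment of $M$ with its left end, which is (a). Condition (b) holds since no segment of $M$ has right end $0$, and (c) is vacuous. The effect is to replace $A'_r$ by $[1]$.

\emph{Removing $D_r$.} Use the chain $A_r,B'_{r-1}$. These are the only remaining segments of $M$ with left end at most $a+2r-1$, and $B'_{r-1}$ has the same right end as $D_r$. This gives (a) and (b). The only remaining segments containing $[a+2r-1,2-r]$ are $A_r$ in $M$ and $E_r$ in $N$, which gives (c). The effect is to replace $A_r$ by $A'_r$ and to delete $B'_{r-1}$.

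\smallskip
This proves the claim. The Koszul complexes obtained from the band equate the label of $C$ with those of $A_1$ and of all $B_r$. They also equate the label of $D_r$ with those of $A_r$ and $B_{r-1}$, and the label of $E_r$ with that of $A_r$. These pairs form a tree on the blocks of the band. So the equations form a regular sequence identifying all labels of the band with one generic polynomial, which we name $P_g$. The $e_g$ blocks $[1]$ left behind merge into $L([1],P_g^{e_g})$.

Let $M_+,N_+$ be the products formed by the right bands, and let $G$ be the label of $[0,1]$. Up to a cohomological shift, we have reached
$$\pair{M_+\circ L([1],F)}{N_+\circ L([0,1],G)}.$$
Remove $L([1],F)$. No segment of $N_+$ has right end $1$, so there is one cut of the required weight. We obtain
$$K(F-G)\otimes\pair{M_+}{N_+\circ L([0],G)}.$$
The mirror image of the argument above removes the right bands. It turns the second factor into $\pair{L([0],F')}{L([0],G)}\simeq K(F'-G)$, which eliminates $G$.

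We are left with $K(F-F')$ over $S$, having eliminated $|\rho|+|\sigma|-d$ variables. By Lemma~\ref{LBasic}(iii),
$$\CE^m_\theta(\rho,\sigma)\simeq H^{m-|\sigma|+d}K(F-F')\simeq H_{n+|\sigma|-d-m}(F-F';S).$$
Since $|\sigma|=5n$, this is the theorem.\qed

\subsection{Proof of Corollary~\ref{CE}}

(i) Take $F=(t-x)^n$ and $F'=(t-y)^n$, so that $\nu(\mathbf e)=\nu(\mathbf e')=3n-1$. The degree $2$ component of $H_0(F-F';S)$ is
$$(\Z x\oplus\Z y)/\Z\, n(x-y)\cong\Z\oplus\Z/n\Z.$$
For the second assertion, place several such examples on disjoint, non-adjacent supports. The top Ext group is the tensor product of the rings $H_0$. Its degree $2$ component is the direct sum of theirs.

(ii) For $p=3$, part (i) gives an example in type $\ttA_{16}$, and hence in type $\ttA_{20}$. Let $p\neq3$, and write $p^2=3m+1$. Take
$$F=(t-x)P^3,\qquad F'=(t-y)Q^3,\qquad\deg P=\deg Q=m.$$
Then $\nu(\mathbf e)=\nu(\mathbf e')=10$. Let $H:=H_0(F-F';S)$ and $z:=x-y$. We show that $z^{2m+1}$ is zero in $H\otimes\Q$ and nonzero in $H/pH$. It then has finite order divisible by $p$.

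In characteristic $p$ we have $(t-z)^{3m+1}=t^{3m+1}-z^{3m+1}$. So the assignment
$$x\mapsto z,\qquad y\mapsto0,\qquad P\mapsto(t-z)^m,\qquad Q\mapsto t^m$$
defines a homomorphism $H\to\F_p[z]/(z^{3m+1})$. It does not kill $z^{2m+1}$, since $m\geq1$.

Over $H\otimes\Q$ we use the classical Hankel matrix argument from Pad\'e approximation. Put $u:=t-y$ and write $Q=\sum_{j=0}^mb_ju^j$ with $b_m=1$. As power series in $u^{-1}$ we have $(P/Q)^3=(1-z/u)^{-1}$. Cube roots with constant term $1$ are unique, so
$$P=Q\sum_{k\geq0}\mu_kz^ku^{-k},\qquad \mu_k:=\frac{\frac13(\frac13+1)\cdots(\frac13+k-1)}{k!}.$$
For $1\leq k\leq m+1$, take the coefficient of $u^{-k}$ and multiply it by $z^{m+1-k}$. This gives
$$\sum_{j=0}^m\mu_{j+k}\,b_jz^{j+m+1}=0.$$
Up to a positive constant independent of $k$, we have $\mu_k=\int_0^1s^{k-2/3}(1-s)^{-1/3}\,ds$. So the square matrix $(\mu_{j+k})$ is a Gram matrix of $1,s,\dots,s^m$ for a positive weight, and is invertible over $\Q$. Therefore $b_jz^{j+m+1}=0$ for all $j$. Taking $j=m$ gives $z^{2m+1}=0$.\qed

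\end{document}
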